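# A sign-counting proof of the Baker–Motegi theorem on stable crossing numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Motegi bounded the growth rate of the crossing number in a twist family of knots, and determined it for coherent families. Their proof rests on a genus formula of Baker and Taylor, which is proved with sutured manifold hierarchies. We prove the full theorem, and the genus formula for non-zero winding number, by counting the signed endpoints of the arcs in which two Seifert surfaces meet.

## 1. Introduction

Let $K\subset S^3$ be a knot and $c$ a disjoint unknot. Let $K_n$ be the image of $K$ under $-1/n$ surgery on $c$, that is, the result of $n$ full twists along $c$. Write $\operatorname{cr}$ for crossing number and $g$ for genus.

The *winding number* is $\omega=|\operatorname{lk}(K,c)|$. The *wrapping number* $\eta$ is the least number of points in which $K$ meets a disc bounded by $c$. Such a disc, punctured by $K$, represents a class $\delta\in H_2(E,\partial E)$, where $E$ is the exterior of $K\cup c$. The *meridional norm* is its Thurston norm $x=\|\delta\|$.

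**Theorem A** (Baker–Motegi [1, Theorem 3.2]).

1. *If $\omega=\eta$, then $\lim_{n\to\infty}\operatorname{cr}(K_n)/n=\eta(\eta-1)$.*
2. *If $\omega<\eta$, then*
$$\omega(\omega+1)\le \omega x\le \liminf_{n\to\infty}\frac{\operatorname{cr}(K_n)}{n}\le\limsup_{n\to\infty}\frac{\operatorname{cr}(K_n)}{n}\le\eta(\eta-1).$$

### Previous work

The upper bound is read from a diagram. The difficulty is the lower bound $\omega x$.

The only previous proof of this bound known to me is that of [1]. It combines Diao's inequality between genus, braid index and crossing number with the formula
$$2g(K_n)=G+n\omega x\qquad(n\text{ large},\ G\text{ constant})\tag{1}$$
of Baker and Taylor [4, Theorem 5.3]. They obtain (1) from a general theorem on the Thurston norm under Dehn filling, in which cable spaces are exceptional. That theorem depends on a theorem of Taylor [7, Theorem 3.14], proved with the sutured manifold hierarchies of Gabai and Scharlemann.

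The weaker estimate $2g(K_n)\ge n\omega(\omega-1)-O(1)$ suffices for part 1. It also follows from the Alexander polynomial [2, proof of Theorem 2.1] or from the slice genus [3]. Neither invariant gives part 2. There are families with $\omega=1<\eta$ and constant Alexander polynomial [2, §2], and the slice genus is bounded whenever $\omega=1$ [3].

### What is new

We replace the sutured manifold argument by a short direct count, which proves the following. Let $\rho\in H_2(E,\partial E)$ be the class of a Seifert surface of $K$ punctured by $c$, and put $r=\|\rho\|$.

**Theorem B.** *Suppose that $\operatorname{lk}(K,c)=\omega\ge1$ and $|n|>6r$. Then*
$$2g(K_n)+\omega-1=\|\rho+n\omega\delta\|.$$
*In particular, $2g(K_n)\ge |n|\omega x-r-\omega+1$.*

The idea is to intersect a minimal genus Seifert surface of $K_n$ with one fixed Seifert surface of $K$. If the first surface meets the twisting circle with both signs, the intersection contains a long band of parallel arcs. The signs of their endpoints sum to $0$ when added arc by arc, and to $2\omega$ when added along the two sides of the band.

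The proof uses no hierarchies, foliations, Scharlemann cycles or braid index, and has no exceptional manifolds. Beyond elementary facts about surfaces, it quotes only Seifert's algorithm and the fact that the Thurston norm is a seminorm.

The tools are classical. Counting parallel arcs of intersection goes back at least to Gordon and Litherland [6], and the sign rule is the parity rule of Culler, Gordon, Luecke and Shalen [5]. The pairing of opposite punctures by a long band is familiar in that literature; see for example [9, §§2.2, 3.1]. The link between norms and coherent intersections is used in [4], and Lemma 1 is a standard tubing argument that also appears in [1]. The contribution here is the observation that these tools alone prove the theorem. We do not reprove the general Dehn filling theorem of [4].

## 2. Preliminaries

Surfaces are compact and oriented, and Seifert surfaces are connected. For a surface $S$ with components $S_i$, put $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$. The Thurston norm $\|z\|$ of $z\in H_2(E,\partial E;\mathbb Z)$ is the least value of $\chi_-$ on properly embedded surfaces representing $z$. By [8, Theorem 1],
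$$\|mz\|=|m|\,\|z\|\quad(m\in\mathbb Z),\qquad \|z+z'\|\le\|z\|+\|z'\|.\tag{2}$$

By duality, a class in $H_2(E,\partial E)$ is determined by its intersection numbers with the two meridians of the link. In particular, all punctured Seifert surfaces of a given oriented component represent the same class.

**Lemma 1.** *Let $J\cup J'\subset S^3$ be a two-component link with $|\operatorname{lk}(J,J')|=\omega\ge1$. Let $z$ be the class, in its exterior, of a punctured Seifert surface of $J$. Then $J$ has a Seifert surface that meets $J'$ transversely in exactly $\omega$ points and whose genus $h$ satisfies $\|z\|=2h+\omega-1$.*

*Proof.* Take a surface $S$ representing $z$ with $\chi_-(S)=\|z\|$. Cap off its inessential boundary curves with discs, innermost first. Then repeatedly join adjacent, oppositely oriented boundary curves by annuli. Push each new piece into the interior. These moves preserve the class and do not increase $\chi_-$.

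The boundary curves on each torus are now essential and coherently oriented. Since they represent $\partial z$, they are one longitude of $J$ and $\omega$ meridians of $J'$.

Let $S_0$ be the component containing the longitude. Capping its meridians with discs gives a Seifert surface of $J$, of genus $h$ say. It meets $J'$ at most $\omega$ times, hence exactly $\omega$ times. As $S_0$ represents $z$,
$$\|z\|\le\chi_-(S_0)=2h+\omega-1\le\chi_-(S)=\|z\|.\qquad\square$$

Until the proof of Theorem A, assume $\operatorname{lk}(K,c)=\omega\ge1$. Write $\partial E=T\cup U$, where $T=\partial N(c)$ and $U=\partial N(K)$. Let $\mu,\lambda\subset T$ be the meridian and preferred longitude of $c$, and let $\mu_K\subset U$ be the meridian of $K$. Then $\lambda=\omega\mu_K$ in $H_1(E)$, and $(\rho,\delta)$ is the basis dual to $(\mu_K,\mu)$.

Let $c_n$ be the core of the surgery solid torus. Then $E$ is also the exterior of $K_n\cup c_n\subset S^3$, whose meridians are $\mu_K$ and $\mu-n\lambda$. So the class $\rho_n$ of a punctured Seifert surface of $K_n$ satisfies $\rho_n\cdot\mu_K=1$ and $\rho_n\cdot(\mu-n\lambda)=0$. It follows that $\rho_n\cdot\lambda=\omega$ and $\rho_n\cdot\mu=n\omega$. Since $\lambda$ is a longitude of $c_n$, we obtain
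$$|\operatorname{lk}(K_n,c_n)|=\omega,\qquad \rho_n=\rho+n\omega\delta.\tag{3}$$

## 3. The sign count

**Proposition 2.** *If $|n|>6r$, then some minimal genus Seifert surface of $K_n$ meets $c_n$ transversely in exactly $\omega$ points.*

*Proof.* Lemma 1, applied with $(J,J')=(K,c)$, gives a connected surface $R\subset E$ with $-\chi(R)=r$. Its boundary consists of one curve on $U$ and $\omega$ coherently oriented curves of slope $\mu$ on $T$. Give $T$ and $U$ flat metrics and make $\partial R$ straight.

Let $F$ be a minimal genus Seifert surface of $K_n$, transverse to $c_n$. Without changing $k=|F\cap c_n|$, we can arrange that $F$ meets $N(c_n)$ in $k$ meridian discs, and that $Q=F\cap E$ has straight boundary and is transverse to $R$. Among all such $F$, choose one that minimizes first $k$ and then the number of components of $Q\cap R$.

By (3), $k=\omega+2d$ for some integer $d\ge0$. Suppose for a contradiction that $d\ge1$. Call an arc of $Q\cap R$ a *$T$-arc* if both its ends lie on $T$.

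**Step 1. Every $T$-arc is essential in $R$.**

Suppose first that a circle of $Q\cap R$ bounds a disc in $R$. Surger $F$ along an innermost such disc and discard any closed component. This increases neither the genus nor $k$, and it reduces the number of components of $Q\cap R$. So there is no such circle.

Now suppose that a $T$-arc cuts a disc off $R$. An outermost such disc has interior disjoint from $F$. Its boundary consists of an arc in $F$ and a straight arc in $T$ joining two adjacent meridian discs of $F$. Extend it radially into $N(c_n)$, to a disc bounded by an arc of $F$ and an arc of $c_n$. Pushing $F$ across this disc reduces $k$ by two, a contradiction.

**Step 2. There are exactly $|n|\omega d$ $T$-arcs.**

Give each point of $\partial Q\cap\partial R$ its intersection sign in $\partial E$. Because $E$, $Q$ and $R$ are oriented, *the two ends of each arc of $Q\cap R$ have opposite signs*.

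Each of the $k$ curves of $\partial Q\cap T$ has slope $\mu-n\lambda$, so it meets $\partial R$ in $|n|\omega$ points. These points all have the same sign, since the curves of $\partial R\cap T$ are coherently oriented. Call this the sign of the curve. After reversing the sign convention if necessary, $\omega+d$ curves are positive and $d$ are negative.

The signs on $T$ therefore have positive sum, so those on $U$ have negative sum. On $U$ there are just two straight curves, and all their intersections have the same sign. Hence every intersection point on $U$ is negative.

Thus every arc has its positive end on $T$, and it is a $T$-arc exactly when its negative end is on $T$. There are $|n|\omega d$ negative points on $T$.

**Step 3. No $k$ of the $T$-arcs are mutually parallel in $R$.**

Otherwise they lie in a rectangle in $R$ with two opposite sides on $T$ and two of the arcs as its other sides. By Step 1, every arc of $Q\cap R$ in the rectangle runs from one side on $T$ to the other. Shrink the rectangle so that it contains exactly $k$ arcs.

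Each side on $T$ is then a straight segment containing exactly $k$ points of $\partial Q$. A straight segment crosses the $k$ parallel curves of $\partial Q\cap T$ in cyclic order, so each side meets each curve once. The signs along each side therefore sum to $(\omega+d)-d=\omega$.

So the signs of all $2k$ endpoints sum to $2\omega$. Added arc by arc, they sum to $0$. This contradicts $\omega\ge1$.

**Step 4. Conclusion.**

The $T$-arcs fall into at most $3r$ parallelism classes in $R$. To see this when $r>0$, take one arc from each class and extend to a maximal system of disjoint, pairwise non-parallel essential arcs. If the system has $a$ arcs, it cuts $R$ into $2a/3$ hexagons. Thus $-r=\chi(R)=2a/3-a$, and $a=3r$. When $r=0$, the surface $R$ is an annulus with only one boundary curve on $T$, and it contains no essential $T$-arc.

Steps 2 and 3 now give
$$|n|\,\omega d\le 3r(k-1)=3r(\omega+2d-1)\le 6r\,\omega d,$$
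where the last inequality holds because $(\omega-1)(2d-1)\ge0$. This contradicts $|n|>6r$. Hence $d=0$. $\square$

## 4. Proofs of the theorems

*Proof of Theorem B.* Puncturing the surface of Proposition 2 gives $\|\rho_n\|\le 2g(K_n)+\omega-1$. Lemma 1, applied with $(J,J')=(K_n,c_n)$, gives the reverse inequality. By (3) and (2),
$$2g(K_n)+\omega-1=\|\rho+n\omega\delta\|\ge|n|\omega x-r.\qquad\square$$

*Proof of Theorem A.* Choose a diagram of $K$ in which the twisting takes place on $\eta$ parallel strands, and let $C$ be its number of crossings. A full twist on $\eta$ strands has $\eta(\eta-1)$ crossings, so
$$\operatorname{cr}(K_n)\le C+|n|\,\eta(\eta-1).\tag{4}$$
If $\omega=0$, all the asserted lower bounds are $0$ and we are done. So assume $\omega\ge1$, and orient the link so that $\operatorname{lk}(K,c)=\omega$.

Seifert's algorithm turns a knot diagram with $m$ crossings and $s\ge1$ Seifert circles into a Seifert surface of genus $(m-s+1)/2$. Hence $\operatorname{cr}\ge2g$, and Theorem B gives
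$$\operatorname{cr}(K_n)\ge|n|\,\omega x-r-\omega+1\qquad(|n|>6r).\tag{5}$$
Dividing (4) and (5) by $n$, we obtain
$$\omega x\le\liminf_{n\to\infty}\frac{\operatorname{cr}(K_n)}n\le\limsup_{n\to\infty}\frac{\operatorname{cr}(K_n)}n\le\eta(\eta-1).$$

Finally, apply Lemma 1 with $(J,J')=(c,K)$. It gives $x=2h+\omega-1$, where $c$ bounds a surface of genus $h$ meeting $K$ in exactly $\omega$ points.

If $\omega=\eta$, then $\omega x\ge\eta(\eta-1)$, which proves part 1. If $\omega<\eta$, the surface cannot be a disc. So $h\ge1$ and $x\ge\omega+1$, which proves part 2. $\square$

## 5. Remarks

**Negative twists and bounded error.** Inequalities (4) and (5) hold for both signs of $n$, so Theorem A also holds for $\{K_{-n}\}$. After enlarging the constant in (5) to cover the finitely many $|n|\le6r$, they also give the two-sided linear bounds of [1, Corollary 3.3].

**The Baker–Taylor formula.** Let $\omega\ge1$. By (2), the integers $\|\rho+n\omega\delta\|-n\omega x$ for $n\ge0$ form a non-increasing sequence in $[-r,r]$. The sequence is therefore eventually constant, and Theorem B yields (1).

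**Torus knots.** Let $K$ be the positive $(p,q)$ torus knot, presented as a closed $q$-braid with axis $c$. Then $\omega=q$, $x=q-1$ and $r=p(q-1)$. The knot $K_n$ is the $(p+nq,q)$ torus knot, so $2g(K_n)+\omega-1=|p+nq|(q-1)$. For all sufficiently negative $n$, this equals $|n|\omega x-r$. Thus the additive constant in Theorem B is sharp. We make no such claim for the threshold $6r$.
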